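\documentclass[12pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsthm,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nrm}{\trianglelefteq}
\newcommand{\Op}[2]{\mathbf{O}_{#1}(#2)}
\newcommand{\Zen}[1]{\mathbf{Z}(#1)}
\newcommand{\Cen}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\Norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\psl}[1]{\mathrm{PSL}_2(#1)}
\newcommand{\pgl}[1]{\mathrm{PGL}_2(#1)}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[$p$-regular classes and Sylow double cosets]{Counting $p$-regular conjugacy classes with Sylow double cosets}
\author{Claude}
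\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
\footnotesize
\textsc{Abstract.} Let $G$ be a finite group and let $p$ be an odd prime. Using the classification of finite simple groups, Schroeder proved that $G$ is $p$-solvable if it has more than $|G|_{p'}/(p-1)$ classes of $p$-regular elements, and he determined the groups that are not $p$-solvable and attain this bound. We give a short proof of his theorem which needs neither the classification nor a computer. It rests on an elementary comparison between simple modules and double cosets of a Sylow $p$-subgroup. We also recover his results for $p=2$ and his criterion for a normal Sylow $p$-subgroup.
\end{quote}
\vspace{12pt}

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group with $k(G)$ conjugacy classes. A large value of the commuting probability $k(G)/|G|$ restricts the structure of $G$: the group is abelian if the value exceeds $5/8$ \cite{G73}, and solvable if it exceeds $1/12$ \cite{D73}. Analogues that count only classes of $\pi$-elements, for a set of primes $\pi$, detect abelian and nilpotent Hall $\pi$-subgroups \cite{HM14,HMM23,TV20}.

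Fix a prime $p$. Write $k_{p'}(G)$ for the number of classes of $p$-regular elements, which by Brauer's theorem is the number of simple modules of $G$ over an algebraically closed field of characteristic $p$. Put $d_{p'}(G)=k_{p'}(G)/|G|_{p'}$. Schroeder \cite{S24} discovered that this invariant controls the $p$-structure of $G$. Our purpose is to give a simpler proof of his main theorem, which reads as follows.

\begin{theorem}[Schroeder]\label{thm:odd}
The following hold for every finite group $G$ and odd prime $p$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $d_{p'}(G)>1/(p-1)$, then $G$ is $p$-solvable of $p$-length at most $2$, and it has fewer than $\ln(p-1)/\ln 12$ nonabelian composition factors, counted with multiplicity. For $p\le 13$ it is therefore solvable.
\item Suppose that $G$ is not $p$-solvable, and put $H=G/\Op{p}{G}$. The equality $d_{p'}(G)=1/(p-1)$ holds precisely when $p>3$, $H'\cong\psl{p}$, and $H/\Zen{H}$ is isomorphic to $\psl{p}$ or $\pgl{p}$.
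\end{enumerate}
\end{theorem}

We also reprove the three companion results of \cite{S24}.

\begin{theorem}[Schroeder]\label{thm:even}
The following hold for every finite group $G$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $d_{2'}(G)>4/15$, then $G$ is solvable of $2$-length at most $4$.
\item Suppose that $G$ is not solvable, and put $H=G/\Op{2}{G}$. The equality $d_{2'}(G)=4/15$ holds precisely when $H\cong A_5\times\Zen{H}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Schroeder]\label{thm:normal}
For any prime $p$, a finite group $G$ whose Sylow $p$-subgroups are not normal satisfies $d_{p'}(G)\le 2/(p+1)$.
\end{theorem}

\begin{theorem}[Schroeder]\label{thm:length}
For any prime $p$, a finite $p$-solvable group $G$ of $p$-length $\ell$ satisfies $d_{p'}(G)\le (2/(p+1))^{\ell-1}$.
\end{theorem}

The proof of Theorem \ref{thm:odd} in \cite{S24} runs through the families of finite simple groups. It combines the bounds of Malle, Navarro and Robinson \cite{MNR21} with order formulas and GAP computations. A later variant of the criterion, due to Schroeder and Tong-Viet \cite{STV25}, also depends on the classification. We replace the case analysis by one inequality, valid for all finite groups. Recall that $\mathbf{O}^{p'}(G)$ is the subgroup generated by the Sylow $p$-subgroups of $G$.

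\begin{theorem}\label{thm:key}
Let $p$ be a prime and $P$ a Sylow $p$-subgroup of a finite group $G$. Put $N=\Norm{G}{P}$ and $L=\mathbf{O}^{p'}(G)$. Then
\begin{equation}\label{eq:count}
k_{p'}(G)\le k(G/L)+\frac{[G:P]-[N:P]}{p},
\end{equation}
and consequently
\begin{equation}\label{eq:ratio}
d_{p'}(G)\le \frac1p+\frac{p-1}{p\,|L|_{p'}}.
\end{equation}
\end{theorem}

The proof is a few lines of linear algebra. Theorem \ref{thm:normal} follows at once. So does the fact that a simple group of order divisible by $p$ with $d_{p'}(G)\ge 1/(p-1)$ has order less than $p^3$. Brauer and Reynolds \cite{BR58} determined the simple groups of such small order in 1958, and quoting them gives the quickest way to finish (Remark \ref{rem:BR}). We do not rely on their theorem, however: the case of equality in \eqref{eq:count} leads directly to $\psl{p}$. Along the way we find that $d_{p'}(G)\ge 1/(p-1)$ forces $p^2\nmid [G:\Op{p}{G}]$, which is stronger than the bound on the $p$-length in Theorem \ref{thm:odd}.

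Several ingredients have antecedents. It is well known that every simple module is both a quotient and a submodule of the permutation module on $G/P$. Hiss, Koenig and Naehrig \cite{HKN12} study the socle of the endomorphism algebra of this module, whose standard basis is indexed by the double cosets used here. We have not found Theorem \ref{thm:key} in the literature. Lemma \ref{lem:mult} is due to Fulman and Guralnick \cite{FG12}, and we include a proof. The analysis of induced and projective modules in Proposition \ref{prop:odd} is modelled on the theory of cyclic blocks \cite{A86}, though it uses none of that theory. The reduction to composition factors, the proof of Theorem \ref{thm:length} and the use of Dixon's bound follow \cite{S24}, as does the outline of the proof of Theorem \ref{thm:even}(2).

Section \ref{sec:properties} contains the proof of Theorem \ref{thm:key} and two further properties of $d_{p'}(G)$. The solvability criteria are established in Section \ref{sec:criteria}. Section \ref{sec:normal} treats normal Sylow subgroups, the $p$-length and the extremal groups.

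\section{Properties of \texorpdfstring{$d_{p'}(G)$}{dp'(G)}}\label{sec:properties}

We keep the notation $P$, $N$, $L$ of Theorem \ref{thm:key} throughout, and set
\[
n=[G:P]=|G|_{p'},\qquad m=[N:P].
\]
Modules are finite-dimensional over the algebraic closure $F$ of $\mathbb{F}_p$. The trivial module is also written $F$, and $[V:S]$ is the multiplicity of $S$ as a composition factor of $V$. We use basic modular representation theory as in \cite{A86}. The subgroup $\Op{p}{G}$ acts trivially on simple modules, so $d_{p'}(G)=d_{p'}(G/\Op{p}{G})$.

For a module $V$, let $V^P$ be the space of $P$-fixed vectors, and let $[V,P]$ be the span of the vectors $uv-v$ with $u\in P$ and $v\in V$. Both spaces are $N$-invariant, and $(V^*)^P$ consists of the functionals that vanish on $[V,P]$. Recall that a nonzero $FP$-module has a nonzero fixed vector.

Let $\mathcal{S}$ be a set of representatives for the simple $FG$-modules on which $P$ acts nontrivially. For each $S\in\mathcal{S}$ we have $[S,P]\neq0$, so we may choose
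\[
0\neq v_S\in [S,P]\cap S^P.
\]
Let $\mathcal{A}$ be the space of functions $G\to F$ that are constant on each double coset $PgP$ and vanish on $N$.

\begin{lemma}\label{lem:inject}
There is an injective linear map
\[
\bigoplus_{S\in\mathcal{S}}(S^*)^P\longrightarrow\mathcal{A},\qquad
(f_S)_S\longmapsto\Big(g\mapsto\sum_{S\in\mathcal{S}}f_S(gv_S)\Big).
\]
\end{lemma}

\begin{proof}
The function $g\mapsto f_S(gv_S)$ is constant on double cosets because $P$ fixes $f_S$ and $v_S$. It vanishes on $N$ because $gv_S\in[S,P]$ for $g\in N$. So the map takes values in $\mathcal{A}$. If $(f_S)_S$ lies in its kernel, then $\sum_S f_S(xv_S)=0$ for all $x\in FG$. By Wedderburn's theorem $FG$ maps onto $\prod_S\operatorname{End}_F(S)$, so the vectors $xv_S\in S$ can be prescribed independently. Hence every $f_S$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
If $g\notin N$, then $PgP$ is a union of $[P:P\cap gPg^{-1}]\ge p$ left cosets of $P$. There are $n-m$ such cosets outside $N$, so Lemma \ref{lem:inject} gives
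\[
|\mathcal{S}|\le\dim\mathcal{A}\le (n-m)/p.
\]
The remaining simple modules are those of the $p'$-group $G/L$, and there are $k(G/L)$ of them. This proves \eqref{eq:count}.

Put $i=[G:L]$. Then $k(G/L)\le i$, and $i\le m$ since $G=LN$ by the Frattini argument. Thus $k_{p'}(G)\le i+(n-i)/p$. Dividing by $n=i|L|_{p'}$ gives \eqref{eq:ratio}.
\end{proof}

In particular, $d_{p'}(G)\le1$. For the next lemma we need Brodkey's theorem \cite[Theorem 1.37]{I08}: if $P$ is abelian, then $P\cap P^g=\Op{p}{G}$ for some $g\in G$.

\begin{lemma}\label{lem:small}
If $d_{p'}(G)\ge 1/(p-1)$, then $|L|_{p'}\le(p-1)^2$ and $[P:\Op{p}{G}]\le p$.
\end{lemma}

\begin{proof}
The first inequality is a rearrangement of \eqref{eq:ratio}. For the second we may assume that $\Op{p}{G}=1$, so that $P$ acts faithfully on the set of Sylow $p$-subgroups. This set has at most $|L|_{p'}<p^2$ members, so the orbits have size $1$ or $p$. Hence $P$ embeds in a direct product of groups of order $p$ and is abelian. By Brodkey's theorem one of the orbits is regular, and so $|P|\le p$.
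\end{proof}

The inequality in the following lemma is \cite[Lemma 2.3]{FG12}.

\begin{lemma}\label{lem:mult}
If $K\nrm G$, then $d_{p'}(G)\le d_{p'}(K)\,d_{p'}(G/K)$. If equality holds and $K$ is an abelian $p'$-group, then $K\le\Zen{G}$.
\end{lemma}

\begin{proof}
We have $|G|\,k_{p'}(G)=\sum_x|\Cen{G}{x}|$, summed over the $p$-regular elements $x$, and
\begin{equation}\label{eq:cent}
|\Cen{G}{x}|\le|\Cen{G/K}{xK}|\,|\Cen{K}{x}|.
\end{equation}
Fix a coset $C$ of $K$. The sum of $|\Cen{K}{x}|$ over the $p$-regular $x\in C$ counts the commuting pairs $(x,y)\in C\times K$ with $x$ $p$-regular. The map $(x,y)\mapsto(xy_p,y_{p'})$ is injective on these pairs, since $x$ and $y_p$ are the $p'$-part and the $p$-part of $xy_p$. Its values are commuting pairs $(w,z)\in C\times K$ with $z$ $p$-regular, and each $z$ occurs in at most $|\Cen{K}{z}|$ such pairs. So the sum is at most $|K|\,k_{p'}(K)$. Summing \eqref{eq:cent} over the $p$-regular elements of $G$, one coset at a time, now gives $k_{p'}(G)\le k_{p'}(K)\,k_{p'}(G/K)$, as required.

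Equality forces equality in \eqref{eq:cent} for every $p$-regular $x$. If $K$ is an abelian $p'$-group and $x\in K$, this says that $\Cen{G}{x}=G$.
\end{proof}

By induction, $d_{p'}(G)\le\prod_j d_{p'}(X_j)$, where the $X_j$ are the factors of any subnormal series of $G$. In particular $d_{p'}(G)\le d_{p'}(X)$ for each composition factor $X$.

\section{The solvability criteria}\label{sec:criteria}

We use Dickson's theorem \cite[II.8.27]{H67} in the following form: a finite nonabelian simple subgroup of $\pgl{F}$ is isomorphic to $A_5$ or to some $\psl{p^f}$. We also recall that for odd $p$ the simple modules of $\psl{p}$ are the symmetric powers $\Sym^{2j}(F^2)$ with $0\le j\le (p-1)/2$; see \cite[Section 3]{A86}. Hence $d_{p'}(\psl{p})=1/(p-1)$.

\begin{proposition}\label{prop:odd}
Let $p$ be an odd prime dividing the order of a nonabelian simple group $G$. If $d_{p'}(G)\ge1/(p-1)$, then $p>3$ and $G\cong\psl{p}$.
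\end{proposition}

\begin{remark}\label{rem:BR}
Here $L=G$, so Lemma \ref{lem:small} gives $|G|\le p(p-1)^2<p^3$. Brauer and Reynolds \cite{BR58} proved that a nonabelian simple group of order less than $p^3$ and divisible by $p$ is either $\psl{p}$ with $p>3$, or $\psl{p-1}$ with $p>5$ a Fermat prime. The latter group has $(p+1)/2$ classes of $p$-regular elements, and $(p+1)/2<p-2=|G|_{p'}/(p-1)$. This already proves the proposition. The proof below avoids their theorem.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:odd}]
By Lemma \ref{lem:small}, $n\le(p-1)^2$ and $P=\langle u\rangle$ has order $p$. Let $1+ap$ be the number of Sylow $p$-subgroups, so that $a\geq 1$ and $n=m(1+ap)$. We shall find a nontrivial module of dimension at most $3$.

\medskip
(1) \emph{The map of Lemma \ref{lem:inject} is an isomorphism.}

We have $\dim\mathcal{A}=(n-m)/p=ma$, while $k_{p'}(G)\ge n/(p-1)>ma$. Every nontrivial simple module is faithful, so $|\mathcal{S}|=k_{p'}(G)-1\ge ma$. The map is therefore an isomorphism, and each $(S^*)^P$ is spanned by a single functional $f_S$. Thus $u$ acts on every simple module $S$ as a single Jordan block. In particular $\dim S\le p$, with equality if and only if $S$ is projective.

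Let $\alpha_S$ and $\beta_S$ be the linear characters by which $N/P$ acts on the lines $S^P$ and $S/[S,P]$. The functions $\varphi_S(g)=f_S(gv_S)$ with $S\in\mathcal{S}$ form a basis of $\mathcal{A}$, and
\[
\varphi_S(xgy)=\beta_S(x)\,\varphi_S(g)\,\alpha_S(y)\qquad(x,y\in N).
\]
The group $N/P$ acts freely on the double cosets by right multiplication. Indeed, if $y\in N$ and $PgyP=PgP$, then $yP$ contains a $p$-element, so $y\in P$. The same holds on the left. For either action, then, $\mathcal{A}$ is a sum of $a$ regular modules and has a basis of eigenvectors. It follows that the $p'$-group $N/P$ is abelian, and that each of its $m$ linear characters equals $\alpha_S$ for exactly $a$ modules $S\in\mathcal{S}$ and equals $\beta_S$ for exactly $a$ modules $S\in\mathcal{S}$.

\medskip
(2) \emph{The modules induced from $N$.}

For a linear character $\lambda$ of $N/P$, let $V_\lambda=\Ind_N^G\lambda$, of dimension $1+ap$. By Frobenius reciprocity, its head is the direct sum of the simple modules $S$ with $\alpha_S=\lambda$, and its socle is the direct sum of those with $\beta_S=\lambda$. So head and socle each have $a$ nontrivial summands, together with $F$ when $\lambda=1$. A projective composition factor is also injective and splits off. We may therefore write $V_\lambda$ as the direct sum of $a-r$ projective simple modules and a module $U_\lambda$ with no projective composition factor. Then $\dim U_\lambda=1+rp$, and the head and socle of $U_\lambda$ each have $r$ nontrivial summands.

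Let $S$ be a simple submodule of $U_\lambda$ and $\pi\colon U_\lambda\to T$ a surjection onto a simple module, where $S$ and $T$ are not both trivial. We claim that
\begin{equation}\label{eq:pair}
\pi(S)=0\qquad\text{and}\qquad\dim S+\dim T\ge p+1.
\end{equation}
Extend $\pi$ by zero to $V_\lambda$. As a $P$-module, $V_\lambda=Fe\oplus W$, where $e=1\otimes1$ is fixed and $W=\sum_{g\notin N}F(g\otimes1)$ is free. If $\pi(S)\ne0$, then $S\cong T$ is a direct summand of $V_\lambda$ with $1<\dim S<p$. This is impossible, since the Jordan blocks of $u$ on $V_\lambda$ have size $1$ or $p$. So $\pi(S)=0$.

The $G$-translates of $W$ intersect in $0$, so $S\not\subseteq W$, and $S$ contains a vector $e+w$ with $w\in W$. Put $s=\dim S$. Then $(u-1)^s$ annihilates $e+w$ and $e$, and hence $w$. As $W$ is free, $w\in(u-1)^{p-s}W$. Since $e$ generates $V_\lambda$,
\[
0\ne\pi(e)=-\pi(w)\in(u-1)^{p-s}T.
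\]
Thus $\dim T>p-s$, and \eqref{eq:pair} is proved.

If $\lambda=1$, we may take $T=F$ in \eqref{eq:pair}. A nontrivial $S$ would then be projective, so $r=0$ and $U_1=F$. If $\lambda\ne1$, then $r\ge1$, and \eqref{eq:pair} shows that the socle of $U_\lambda$ lies in its radical. Pairing the summands of the socle with those of the head gives $1+rp\ge r(p+1)$, so $r=1$ and equality holds. Hence $U_\lambda$ has just two composition factors, its socle $S_\lambda$ and its head $T_\lambda$, and
\[
\dim S_\lambda+\dim T_\lambda=p+1.
\]
Each nontrivial nonprojective simple module $S$ occurs exactly once among the $S_\lambda$, for $\lambda=\beta_S$, and exactly once among the $T_\lambda$, for $\lambda=\alpha_S$.

\medskip
(3) \emph{Some $S_\lambda$ has dimension at most $3$.}

Let $M=\Ind_P^GF=\bigoplus_\lambda V_\lambda$, and let $Q(S)$ be the projective cover of a simple module $S$. Since $Q(S)$ is free over $P$, Frobenius reciprocity gives
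\[
[M:S]=\dim\Hom_G(Q(S),M)=\dim Q(S)/p.
\]
By (2), therefore, $\dim Q(F)=p$, and $\dim Q(T_\lambda)=2p$ for $\lambda\neq1$.

Burnside's normal $p$-complement theorem shows that $m>1$. Choose $\lambda\neq1$ with $s=\dim S_\lambda$ minimal. Then $s$ is the least dimension of a nontrivial simple module. In particular, the dimension $t=p+1-s$ of $T=T_\lambda$ is at least $s$, so $t>p/2$.

The kernel of a surjection $Q(T)\to U_\lambda$ has dimension $p-1$. It therefore contains the socle of $Q(T)$, which is isomorphic to $T$. The other composition factors of this kernel have total dimension $p-1-t=s-2<s$, so they are all trivial. By the symmetry of the Cartan matrix,
\[
[Q(F):T]=[Q(T):F]=s-2.
\]
But $\dim Q(F)=p<2t$, so $s\le3$.

\medskip
(4) \emph{Identification of $G$.}

If $s=2$, then $G$ embeds in $\pgl{F}$. Suppose that $s=3$. The dual of $S_\lambda$ is some $S_\mu$, and by (3) both $T_\lambda$ and $T_\mu$ occur in $Q(F)$. They have dimension $t>p/2$, so they coincide and $\mu=\lambda$. Thus $S_\lambda$ is self-dual. It carries a nondegenerate invariant bilinear form, which is symmetric because the dimension is odd. So $G$ embeds in $\mathrm{SO}_3(F)\cong\pgl{F}$ in this case too.

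Since $|G|_p=p$, Dickson's theorem leaves only $\psl{p}$ with $p>3$, and $A_5$ with $p\in\{3,5\}$. The bound $n\le(p-1)^2$ excludes $p=3$, and $A_5\cong\psl{5}$.
\end{proof}

The permutation module on $G/P$ also settles the case $p=2$. Here we use the result of H\"older and Cole \cite{H92,C92,C93} that $A_5$, $\psl{7}$ and $A_6$ are the only nonabelian simple groups of order at most $360$.

\begin{proposition}\label{prop:even}
If $G$ is a nonabelian simple group with $d_{2'}(G)\ge4/15$, then $G\cong A_5$.
\end{proposition}

\begin{proof}
If $G$ has a simple module of dimension $2$, then $G\cong\mathrm{SL}_2(2^f)$ with $f\ge2$ by Dickson's theorem. Then $d_{2'}(G)=2^f/(4^f-1)$, so $f=2$ and $G\cong A_5$. Assume from now on that the nontrivial simple modules have dimension at least $3$.

Let $M=\Ind_P^GF$, so that $n=\sum_S[M:S]\dim S$. By Frobenius reciprocity, every simple module $S$ is a submodule and a quotient of $M$, and $\dim S^P\le[M:S]$. If $[M:S]=1$, then $S$ is therefore a direct summand of $M$ with $\dim S^P=1$. Transitive permutation modules for $P$ are indecomposable, so the Krull--Schmidt theorem shows that $P$ permutes a basis of $S$ transitively. In particular, $\dim S$ is then a power of $2$.

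It follows that a nontrivial $S$ contributes at least $6$ to $n$, unless it contributes $4$ and has a basis of size $4$ permuted by $P$. If the exception never occurs, then $n\ge1+6(4n/15-1)$. This gives $n<9$, contrary to Burnside's $p^aq^b$-theorem. So it does occur, and $|P|\le8$ because $S$ is faithful. Moreover $n\ge1+4(4n/15-1)$, whence $n\le45$ and $|G|\le360$. The values of $d_{2'}$ on $A_5$, $\psl{7}$ and $A_6$ are $4/15$, $4/21$ and $1/9$, so $G\cong A_5$.
\end{proof}

\begin{theorem}\label{thm:criteria}
If $p$ is odd and $d_{p'}(G)>1/(p-1)$, then $G$ is $p$-solvable. If $d_{2'}(G)>4/15$, then $G$ is solvable.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:mult}, each hypothesis passes to the composition factors of $G$. Now apply Propositions \ref{prop:odd} and \ref{prop:even}, noting that $d_{p'}(\psl{p})=1/(p-1)$ and $d_{2'}(A_5)=4/15$.
\end{proof}

\section{Normal Sylow \texorpdfstring{$p$}{p}-subgroups, \texorpdfstring{$p$}{p}-length and extremal groups}\label{sec:normal}

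We begin with the two theorems that hold for all primes. Neither depends on Section \ref{sec:criteria}.

\begin{proof}[Proof of Theorem \ref{thm:normal}]
If $P$ is not normal in $G$, then $L$ has at least $p+1$ Sylow $p$-subgroups. So $|L|_{p'}\ge p+1$, and \eqref{eq:ratio} gives $d_{p'}(G)\le2/(p+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Put $G_0=1$ and $G_{j+1}/G_j=\Op{p',p}{G/G_j}$. For $1\le j\le\ell-1$, the group $G_{j+1}/G_j$ has order divisible by $p$ and has no nontrivial normal $p$-subgroup. Apply Theorem \ref{thm:normal} to these $\ell-1$ factors and use Lemma \ref{lem:mult}.
\end{proof}

We now complete the proof of the main theorem. The one further input is Dixon's bound \cite{D73}, which predates the classification: $k(X)\le|X|/12$ for every nonabelian simple group $X$.

\begin{proof}[Proof of Theorem \ref{thm:odd}]
(1) The group $G$ is $p$-solvable by Theorem \ref{thm:criteria}. Its $p$-length is at most $2$ because $[P:\Op{p}{G}]\le p$ by Lemma \ref{lem:small}. Suppose that $G$ has $c$ nonabelian composition factors. These are $p'$-groups, so Lemma \ref{lem:mult} and Dixon's bound give $1/(p-1)<12^{-c}$. Hence $c<\ln(p-1)/\ln12$, and $c=0$ when $p\le13$.

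(2) We may assume that $\Op{p}{G}=1$, so that $G=H$. Suppose first that $d_{p'}(G)\ge1/(p-1)$. Then $|L|\le p(p-1)^2$ by Lemma \ref{lem:small}. As $G$ is not $p$-solvable, $L$ has a nonabelian composition factor $X$ of order divisible by $p$. By Lemma \ref{lem:mult} and Proposition \ref{prop:odd}, $p>3$ and $X\cong\psl{p}$. Now $2|X|=p(p^2-1)>|L|$, so $L\cong\psl{p}$.

Put $i=[G:L]$. Since $G$ has $p+1$ Sylow $p$-subgroups, $n=i(p^2-1)/2$ and $m=i(p-1)/2$. So \eqref{eq:count} yields
\[
\frac{i(p+1)}{2}=\frac{n}{p-1}\le k_{p'}(G)\le k(G/L)+\frac{i(p-1)}{2}\le\frac{i(p+1)}{2}.
\]
Equality holds throughout. Thus $d_{p'}(G)=1/(p-1)$ and $G/L$ is abelian, whence $G'=L$. Then $[\Cen{G}{L},G]\le\Cen{G}{L}\cap L=1$, so $\Cen{G}{L}=\Zen{G}$. Therefore $G/\Zen{G}$ lies between $\psl{p}$ and its automorphism group $\pgl{p}$, as claimed.

Conversely, suppose that $p>3$ and that $G$ has the stated structure. Then $\Zen{G}$ is a $p'$-group, so $G/G'$ is an abelian $p'$-group, of order $i$ say. For $0\le j\le(p-1)/2$, the $\pgl{p}$-module $\Sym^{2j}(F^2)\otimes\det^{-j}$ gives a $G$-module whose restriction to $G'\cong\psl{p}$ is simple. Tensor these modules with the $i$ linear characters of $G/G'$. By Schur's lemma applied to $G'$, the resulting $i(p+1)/2=n/(p-1)$ simple modules are pairwise nonisomorphic. So $d_{p'}(G)\ge1/(p-1)$, and we have just seen that this forces equality.
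\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Part (1) follows from Theorems \ref{thm:criteria} and \ref{thm:length}, since $(2/3)^4<4/15$.

For part (2) we may assume that $\Op{2}{G}=1$. If $G\cong A_5\times\Zen{G}$, then $d_{2'}(G)=d_{2'}(A_5)=4/15$. Conversely, suppose that $d_{2'}(G)=4/15$, and let $R$ be the solvable radical of $G$. By Lemma \ref{lem:mult} and Proposition \ref{prop:even}, $G$ has exactly one nonabelian composition factor, and it is $A_5$. So $G/R$ is $A_5$ or $S_5$, and the latter is excluded by $d_{2'}(S_5)=1/5$. Hence $d_{2'}(R)=1$, and equality holds in Lemma \ref{lem:mult} for $K=R$.

By Theorem \ref{thm:normal}, $R$ has a normal Sylow $2$-subgroup, which is trivial since $\Op{2}{G}=1$. So $R$ has odd order and $k(R)=|R|$. Thus $R$ is abelian, and it is central by Lemma \ref{lem:mult}. Since $A_5$ is perfect with Schur multiplier of order $2$, the central extension splits, and $G\cong A_5\times R$ with $R=\Zen{G}$.
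\end{proof}

\begin{thebibliography}{99}

\bibitem{A86} J.~L. Alperin, \emph{Local representation theory}, Cambridge Studies in Advanced Mathematics 11, Cambridge Univ. Press, Cambridge, 1986.

\bibitem{BR58} R. Brauer and W.~F. Reynolds, On a problem of E. Artin, Ann. of Math. (2) \textbf{68} (1958), 713--720.

\bibitem{C92} F.~N. Cole, Simple groups from order 201 to order 500, Amer. J. Math. \textbf{14} (1892), 378--388.

\bibitem{C93} F.~N. Cole, Simple groups as far as order 660, Amer. J. Math. \textbf{15} (1893), 303--315.

\bibitem{D73} J.~D. Dixon, Solution to Problem 176, Canad. Math. Bull. \textbf{16} (1973), 302.

\bibitem{FG12} J. Fulman and R.~M. Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, Trans. Amer. Math. Soc. \textbf{364} (2012), 3023--3070.

\bibitem{G73} W.~H. Gustafson, What is the probability that two group elements commute?, Amer. Math. Monthly \textbf{80} (1973), 1031--1034.

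\bibitem{HKN12} G. Hiss, S. Koenig and N. Naehrig, On the socle of an endomorphism algebra, J. Pure Appl. Algebra \textbf{216} (2012), 1288--1294.

\bibitem{H92} O. H\"older, Die einfachen Gruppen im ersten und zweiten Hundert der Ordnungszahlen, Math. Ann. \textbf{40} (1892), 55--88.

\bibitem{HM14} N.~N. Hung and A. Mar\'oti, On the number of conjugacy classes of $\pi$-elements in finite groups, Arch. Math. (Basel) \textbf{102} (2014), 101--108.

\bibitem{HMM23} N.~N. Hung, A. Mar\'oti and J. Mart\'{\i}nez, Conjugacy classes of $\pi$-elements and nilpotent/abelian Hall $\pi$-subgroups, Pacific J. Math. \textbf{323} (2023), 185--204.

\bibitem{H67} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{I08} I.~M. Isaacs, \emph{Finite group theory}, Graduate Studies in Mathematics 92, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{MNR21} G. Malle, G. Navarro and G.~R. Robinson, Conjugacy class numbers and $\pi$-subgroups, Pacific J. Math. \textbf{311} (2021), 135--164.

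\bibitem{S24} C.~A. Schroeder, Finite groups with many $p$-regular conjugacy classes, J. Algebra \textbf{641} (2024), 716--734.

\bibitem{STV25} C.~A. Schroeder and H.~P. Tong-Viet, On the invariants of finite groups arising in a topological quantum field theory, arXiv:2510.14971.

\bibitem{TV20} H.~P. Tong-Viet, Conjugacy classes of $p$-elements and normal $p$-complements, Pacific J. Math. \textbf{308} (2020), 207--222.

\end{thebibliography}

\end{document}
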